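# Interference Alignment for MIMO Cellular Networks: A Short Proof of a Corrected Decomposition Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruan, Lau and Rao split interference alignment (IA) in MIMO cellular networks into three subproblems and state that the split is optimal. As printed, their theorem is false, so it cannot be proved at full strength. We give a short, self-contained proof of a sharp correction. The theorem holds as printed for single-stream users. With at most $\delta$ streams per user, its counting condition is necessary, and it becomes sufficient once $\delta-1$ antennas are set aside at each base station. No smaller margin works. Replacing the count by a rank condition makes the decomposition exact for all configurations. We also disprove their degrees-of-freedom (DoF) bound for symmetric partially connected networks and prove a repaired version.

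## I. Introduction

IA over constant MIMO channels amounts to solving bilinear equations. In [2], such a system is called *proper* if no subsystem has more equations than unknowns. Properness is necessary for feasibility [3], [4], and the exact criterion is the surjectivity of a linear map [5]–[7]. For interference channels with equal stream numbers, properness is sufficient under divisibility assumptions [3], [6].

For cellular networks, Ruan, Lau and Rao [1] assign streams by counting, then cancel inter-cell interference, and finally cancel intra-cell interference. Their central result [1, Thm. 3.1] asserts that this is almost surely optimal. The closest later work is by Liu and Yang [8]. They prove that proper cellular systems are feasible when the common stream number divides all antenna numbers, and they exhibit proper systems that are infeasible. Single-stream networks in which only some links are cancelled are treated in [9].

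A proof has to deal with three obstacles.

- **Counting is not sufficient.** The proof in [1] imports the sufficiency of properness from [2]. This fails once users may have two streams.
- **The Jacobian has repeated entries.** All streams of a base station share the same channels. In [8], this calls for a structural analysis of the Jacobian and three lemmas. We give each pair of a receiver and an interfering stream to one of its two members, and solve the linearized equations by one back substitution.
- **One channel must stand for almost all channels.** This step usually rests on algebraic geometry, such as Chevalley's theorem in [3]. We use a short connectedness argument.

The linearization and the use of Hall's theorem come from [3], and the rank criterion is that of [5]–[7]. Allocating constraints to the two ends of a link appears in [1] and [6], and treating the two ends differently appears in [8]. The rounding step is that of Lenstra, Shmoys and Tardos [10]. Our contribution is the short argument assembled from these ideas, and the sharp antenna margin for unequal stream numbers, which appears to be new. No lemma of [1] and no earlier feasibility theorem is used.

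*Notation:* BS and MS stand for base station and mobile station. $(\cdot)^H$ is the conjugate transpose and $\|\cdot\|$ is the Frobenius norm. "Null" and "almost every" refer to Lebesgue measure, which has the same null sets as the Gaussian law.

## II. System Model and Problem Formulation

### A. MIMO Cellular Networks

There are $G$ BSs with $K$ MSs each. BS $n$ has $M_n$ antennas. MS $m$ has $N_m$ antennas, is served by BS $g(m)$, and receives $d_m\le d_m^{\max}$ streams. Put $D_n=\sum_{g(m)=n}d_m$. The channel from BS $n$ to MS $m$ is $H_{mn}\in\mathbb C^{N_m\times M_n}$.

Let $\mathbb E$ be the set of connected inter-cell links $(m,n)$, $n\ne g(m)$. The other inter-cell channels are zero. Outside Section IV, the intra-cell channels and those in $\mathbb E$ have i.i.d. $\mathcal{CN}(0,1)$ entries. The fully connected network of [1, Thm. 3.1] is the case in which $\mathbb E$ contains every inter-cell link.

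### B. Stream Assignment and Transceiver Design

**Problem 1 (IA).** Maximize $\sum_m d_m$ over assignments $\{d_m\}$, decorrelators $U_m\in\mathbb C^{N_m\times d_m}$ and precoders $V_m\in\mathbb C^{M_{g(m)}\times d_m}$, subject to

$$
\operatorname{rank}(U_m^HH_{m,g(m)}V_m)=d_m,\qquad U_m^HH_{m,g(j)}V_j=0\ \ (j\ne m),\qquad \|V_m\|^2=d_m. \tag{1}
$$

The optimal value is denoted $D^*$. An assignment is *feasible* if (1) has a solution.

## III. IA for Fully Connected MIMO Cellular Networks

### A. Problem Decomposition

**Definition 1 (Properness with a Margin).** For an integer $\sigma\ge0$, an assignment is *$\sigma$-proper* if, for all sets $\mathbb S_U,\mathbb S_V$ of MSs,

$$
\sum_{\substack{m\in\mathbb S_U,\ j\in\mathbb S_V\\ (m,g(j))\in\mathbb E}}d_md_j\ \le\ \sum_{j\in\mathbb S_V}d_j\big(M_{g(j)}-\sigma-D_{g(j)}\big)+\sum_{m\in\mathbb S_U}d_m(N_m-d_m). \tag{2}
$$

Let $P(\sigma)$ be the largest value of $\sum_m d_m$ over $\sigma$-proper assignments.

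The three subproblems of [1] are stated next. At each BS we use the fixed orthonormal basis formed by the core and free spaces of [1]. This does not change the law of the channels.

**Problem 2 (Stream Assignment).** Find a $0$-proper assignment attaining $P(0)$.

**Problem 3 (Inter-cell Suppression).** Minimize $\sum_{(m,n)\in\mathbb E}\|U_m^HH_{mn}V_n^I\|^2$ over $U_m$ with orthonormal columns and intermediate precoders $V_n^I=\begin{bmatrix}I_{D_n}\\ Y_n\end{bmatrix}$.

**Problem 4 (Intra-cell Suppression).** Given these matrices, minimize the sum of $\|U_m^HH_{m,g(j)}V_j\|^2$ over distinct MSs $m,j$ of the same cell. Each $V_j$ must have orthonormal columns in $\operatorname{span}(V^I_{g(j)})$ and satisfy the rank condition in (1).

We say that Problems 3 and 4 *succeed* for an assignment if:

- Problem 3 has minimum $0$ for almost all inter-cell channels;
- for each such minimizer, Problem 4 has minimum $0$ for almost all intra-cell channels.

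The minimizers then satisfy (1). In these terms, [1, Thm. 3.1] claims that $D^*=P(0)$ almost surely, and that Problems 3 and 4 succeed for the solutions of Problem 2.

**Example 1 (The Printed Theorem Fails).** Let $q$ divide $\delta$, with $1\le q<\delta$. Take
$$G=2,\quad K=1,\quad M_n=2\delta-q,\quad N_m=2\delta-1,\quad d_m=d_m^{\max}=\delta .$$
This assignment is $(\delta-q-1)$-proper: each cross link contributes $\delta^2$ to the left of (2), and its two ends contribute $\delta+\delta(\delta-1)$ to the right.

The assignment is almost surely infeasible. The cross channels are injective, so the interference occupies $\delta$ of the $2\delta-1$ receive dimensions and leaves fewer than $\delta$. This obstruction is well known [3, Thm. 1].

For $\delta=2$ and $q=1$, every node has three antennas, and $P(0)=4$ while $D^*\le3$.

### B. The Corrected Equivalence

**Definition 2 (Regular Assignment).** Suppose that $d_m\le N_m$ and $D_n\le M_n$ for all $m,n$. For coefficient matrices $A_{mn}\in\mathbb C^{(N_m-d_m)\times D_n}$ and $B_{mn}\in\mathbb C^{d_m\times(M_n-D_n)}$, define the linear map

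$$
\Lambda_{A,B}:\ (\{X_m\},\{Y_n\})\longmapsto\{X_mA_{mn}+B_{mn}Y_n\}_{(m,n)\in\mathbb E}, \tag{3}
$$

where $X_m\in\mathbb C^{d_m\times(N_m-d_m)}$ and $Y_n\in\mathbb C^{(M_n-D_n)\times D_n}$. The assignment is *regular* if these size conditions hold and $\Lambda_{A,B}$ is onto for some $A,B$.

**Theorem 1 (Corrected Equivalence).**

**(a)** Problems 3 and 4 succeed for every regular assignment. Every other assignment is almost surely infeasible.

**(b)** Every regular assignment is $0$-proper.

**(c)** Let $\delta\ge1$ be an integer with $d_m\le\delta$ for all $m$. Let $q\ge1$ divide $\delta$, every $d_m$ and every $M_n$. If the assignment is $(\delta-q)$-proper, then it is regular.

*Proof:* Part (a) is proved in Appendix A, and parts (b) and (c) in Appendix B. ∎

**Corollary 1 (Optimal DoF).** Almost surely, $D^*$ is the largest value of $\sum_md_m$ over regular assignments, and Problems 3 and 4 attain it. With $\delta=\max_md_m^{\max}\ge1$,

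$$
P(\delta-1)\le D^*\le P(0).
$$

In particular, [1, Thm. 3.1] holds as printed when $\delta=1$.

*Proof:* Apply Theorem 1, with $q=1$, to each of the finitely many assignments. ∎

**Remark 1 (Sharpness).** By Example 1, a positive margin $\delta-q$ in part (c) cannot be lowered, for any $\delta$ and $q$. The printed theorem fails for every $\delta\ge2$.

**Remark 2 (The Divisible Case).** If all active users have $\delta$ streams and $\delta$ divides every $M_n$, take $q=\delta$. Feasibility is then equivalent to properness. This recovers the divisible case of [8], with no divisibility assumption on the $N_m$.

## IV. Performance Analysis under Partial Connectivity

### A. Symmetric Networks

In the ring network of [1, Def. 5.1], $M_n=M$, $N_m=N\le M$, $d_m^{\max}=d_f$ and $Kd_f\le M$. Each cell hears the BSs within ring distance $J$. There are $L=\min(G-1,2J)$ such interferers.

Fix a basis of $\mathbb C^M$, indexed modulo $M$. The null space of a connected link is spanned by the basis vectors outside its *window*. With $R_1,R_2\le N$, the windows are:

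- $\{kR_1,\dots,(k+1)R_1-1\}$ for the direct link of the $k$-th MS of a cell;
- $\{(n-g)R_2,\dots,(n-g+1)R_2-1\}$ for a link from BS $n$ to another cell $g$.

According to [1, Thm. 5.1], at least $GKd^*$ streams are achievable, where

$$
d^*=\min\left(R_1,\left\lfloor\max\left(\frac{N}{LKR_2/M+1},\ \frac{M+N}{LK+2}\right)\right\rfloor\right). \tag{4}
$$

**Example 2 (Both Terms of (4) Fail).** Let $G=2$ and $J=1$. In each case below, (4) promises four streams, and four streams are almost surely infeasible.

(i) Take $K=M=N=R_1=R_2=2$ and $d_f=1$. The second term equals $1$. A BS sending two streams fills $\mathbb C^2$, so no MS of the other cell has an interference-free dimension.

(ii) Take $K=1$, $M=4$, $N=3$ and $R_1=R_2=d_f=2$. The first term equals $2$. Every window is $\{2,3\}$, so the two links leaving BS 2 have the same null space. Two streams decodable at MS 2 therefore occupy two of the three dimensions at MS 1.

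### B. Analytical Results

**Theorem 2 (Repaired DoF Bound).** Suppose that the inter-cell windows depend only on $n-g$ modulo $G$. Suppose also that the direct links are in general position, meaning that $H_{m,g(m)}=F_mQ_m$, where $F_m\in\mathbb C^{N\times R_1}$ and $Q_m\in\mathbb C^{R_1\times M}$ have i.i.d. Gaussian entries independent of the inter-cell links. Then $d$ streams per MS are almost surely feasible for every positive integer

$$
d\le\min\left(d_f,\ R_1,\ \max\left(\frac{N}{LKR_2/M+1},\ \frac{M+N}{(L+1)K+2}\right)\right).
$$

*Proof:* See Appendix C. ∎

**Remark 3 (Scope).** Example 2(i) shows that the second denominator had to change. Example 2(ii) shows that the general position assumption cannot simply be dropped. We do not determine the optimal DoF for the fixed direct windows of [1]. Theorems 1 and 2 concern exact solutions, and make no claim about the greedy or iterative algorithms of [1].

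## Appendices

### A. Proof of Theorem 1(a)

The following lemma is standard. Its second half is usually deduced from Chevalley's theorem, but we prove it directly.

**Lemma 1 (Images of Polynomial Maps).** Let $\Phi:\mathbb C^a\to\mathbb C^b$ be polynomial. If its differential is nowhere onto, its image is null. Otherwise the complement of its image is null.

*Proof:* The first claim is Sard's theorem [11], which says that the critical values of a smooth map form a null set.

For the second, restrict $\Phi$ to an affine subspace so that $a=b$ and the Jacobian determinant $\Delta$ is a nonzero polynomial. By the inverse function theorem, $O=\Phi(\{\Delta\ne0\})$ is open and nonempty.

Any $b+1$ rational functions of $b$ variables are algebraically dependent. Hence each $f\in\{x_1,\dots,x_b,1/\Delta\}$ satisfies a relation $\sum_{i=0}^r p_i(\Phi)f^i=0$ with polynomials $p_i$ and $p_r\ne0$. Here $r\ge1$, because $O$ is open.

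Let $\Omega$ be the set where none of these leading coefficients $p_r$ vanishes. Its complement is null, so it meets $O$. It is connected, because a complex line through two of its points has only finitely many points outside it.

Suppose that $\Phi(x^{(k)})\to y\in\Omega$ with $\Delta(x^{(k)})\ne0$. The relations keep $x^{(k)}$ and $1/\Delta(x^{(k)})$ bounded, and a convergent subsequence shows that $y\in O$. Thus $O\cap\Omega$ is open and closed in $\Omega$, so $\Omega\subseteq O$. ∎

**Inter-cell links.** For $(m,n)\in\mathbb E$, write

$$
U_m^H=\begin{bmatrix}I&X_m\end{bmatrix},\qquad V_n^I=\begin{bmatrix}I\\Y_n\end{bmatrix},\qquad H_{mn}=\begin{bmatrix}Z_{mn}&B_{mn}\\A_{mn}&C_{mn}\end{bmatrix}. \tag{5}
$$

Then $U_m^HH_{mn}V_n^I=0$ is equivalent to

$$
Z_{mn}=-(X_mA_{mn}+B_{mn}Y_n+X_mC_{mn}Y_n). \tag{6}
$$

So the inter-cell channels that admit a solution of the form (5) are the image of the polynomial map $\Phi:(X,Y,A,B,C)\mapsto(Z,A,B,C)$ defined by (6).

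The differential of $\Phi$ is onto exactly when the derivative of $Z$ in $(X,Y)$ is onto. This derivative is $-\Lambda_{A+CY,\,B+XC}$. By Lemma 1, the image of $\Phi$ has full measure if the assignment is regular, and is null otherwise. In the regular case, orthonormalizing each $U_m$ shows that Problem 3 has minimum $0$ almost surely.

**Intra-cell links.** Fix any minimizer of value $0$. Let $T_n$ be the $D_n\times D_n$ matrix with block rows $U_m^HH_{mn}V_n^I$, for $g(m)=n$. Since $U_m$ and $V_n^I$ have full column rank, some choice of the intra-cell channels gives $T_n=I$. Hence $\det T_n$ is a nonzero polynomial in these channels, and it is almost surely nonzero.

Split $V_n^IT_n^{-1}$ into column blocks of widths $d_m$, and orthonormalize each block to obtain $V_m$. These precoders satisfy the constraints of Problem 4 and have value $0$.

**Converse.** Suppose that (1) has a solution. The block matrix $[U_m^HH_{mn}V_j]_{g(m)=g(j)=n}$ is block diagonal and invertible. Hence each $U_m$ and each $[V_j]_{g(j)=n}$ has full column rank, and in particular $d_m\le N_m$ and $D_n\le M_n$.

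After permuting antennas and multiplying on the right by invertible matrices, these matrices take the form (5). The inter-cell channels therefore lie in one of finitely many permuted copies of the image of $\Phi$. If the assignment is not regular, this is a null event. ∎

### B. Proof of Theorem 1(b) and (c)

Call each column of $V_n^I$ a *stream* of BS $n$. Let $a_{ms}$ and $y_s$ be the columns of $A_{mn}$ and $Y_n$ belonging to stream $s$. The map (3) is onto exactly when the system

$$
X_ma_{ms}+B_{mn}y_s=r_{ms}\in\mathbb C^{d_m}\qquad\big((m,n)\in\mathbb E,\ s\text{ a stream of BS }n\big) \tag{7}
$$

is solvable for all right-hand sides.

For part (b), keep only the equations in which $m\in\mathbb S_U$ and $s$ belongs to an MS in $\mathbb S_V$. The left side of (2) counts these scalar equations. With $\sigma=0$, the right side bounds the number of unknowns in them. Surjectivity gives (2).

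For part (c), form a bipartite graph whose vertices are the streams and the MSs with $d_m>0$. Join $m$ to each stream $s$ of BS $n$ by an edge of weight $d_m$ whenever $(m,n)\in\mathbb E$.

An *ownership* gives each edge to one of its ends. It is *balanced* if:

- each MS $m$ owns at most $N_m-d_m$ edges;
- each stream of BS $n$ owns edges of total weight at most $M_n-D_n$.

Part (c) follows from the next two lemmas.

**Lemma 2 (Back Substitution).** An assignment with a balanced ownership is regular.

*Proof:* Put $a_{ms}=0$ on edges owned by streams. On the edges owned by $m$, let the $a_{ms}$ be distinct standard basis vectors. For each $n$, let the rows of all the $B_{mn}$ be distinct Vandermonde rows $(1,t,\dots,t^{M_n-D_n-1})$, so that any $M_n-D_n$ or fewer are independent.

The edges owned by a stream $s$ give at most $M_n-D_n$ independent equations in $y_s$ alone. Solve these first. On each remaining edge, $X_ma_{ms}$ is a column of $X_m$ that occurs on no other edge. Set it equal to $r_{ms}-B_{mn}y_s$. This solves (7). ∎

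**Lemma 3 (Rounding).** Under the hypotheses of part (c), a balanced ownership exists.

*Proof:* Give MS $m$ the capacity $c_m=d_m(N_m-d_m)$, and give each stream of BS $n$ the capacity $c_s=M_n-D_n-(\delta-q)$. These are nonnegative, by (2) applied to singletons.

The edges inside any vertex set weigh at most the total capacity of that set. Indeed, once its MSs are fixed, all streams of one BS contribute equally to the difference. It therefore suffices to check sets containing all or none of the streams of each BS, and these cases are instances of (2).

View an edge of weight $w$ as $w$ tokens and a vertex of capacity $c$ as $c$ slots. A token may use any slot at either end of its edge. By the preceding paragraph, any $k$ tokens can reach at least $k$ slots. Hall's theorem [12] says that the tokens can then be placed in distinct slots.

Choose a placement with the fewest *split* edges, meaning edges with tokens at both ends. The split edges form a forest. For if they contained a cycle, we could move one token of each cycle edge to its other end, all in the same direction around the cycle. This preserves the total at every vertex, and repeating it would unsplit an edge.

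Root each tree, and give each split edge to its end farther from the root. Give every other edge to the end holding its tokens. Each vertex now owns at most one split edge.

A vertex owning no split edge is within its capacity. A vertex owning one held a token of that edge, so its other edges weigh strictly less than its capacity. There are two cases.

- At MS $m$, the weights and $c_m$ are multiples of $d_m$. The total owned weight is at most $(c_m-d_m)+d_m=c_m$, which means at most $N_m-d_m$ edges.
- At a stream $s$, the weights and $c_s$ are multiples of $q$. The total owned weight is at most $(c_s-q)+\delta=M_n-D_n$.

The ownership is therefore balanced. ∎

When $\delta=1$ no edge can split, so the single-stream case needs no rounding.

### C. Proof of Theorem 2

We first find $U_m$ and $V_n^I$, of full column ranks $d$ and $Kd$, that cancel all inter-cell interference and do not depend on the direct links.

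**Case 1: $d(LKR_2/M+1)\le N$.** Every cell sees the same $L$ windows, of total size $LR_2$. At every BS, take as columns of $V_n^I$ the $Kd$ basis vectors covered by the fewest windows. By averaging, they are covered at most $Kd\cdot LR_2/M\le N-d$ times in total. Each MS thus receives at most $N-d$ nonzero interference vectors. Choose $U_m$ orthogonal to them.

**Case 2: $d((L+1)K+2)\le M+N$.** Put $\alpha=\lfloor M/d\rfloor-K\ge0$ and $\beta=\lfloor N/d\rfloor-1\ge0$. Then
$$\alpha+\beta>\frac{M+N}{d}-K-3\ge LK-1,$$
so $\alpha+\beta\ge LK$.

Consider the edge between the $k$-th MS of cell $g$ and a stream intended for the $j$-th MS of cell $n$. Label it $(n-g \bmod G,\ j-k \bmod K)$. There are $LK$ labels. Each stream meets one edge of each label, and each MS meets $d$ edges of each label.

Give at most $\alpha$ labels to the streams and the rest, at most $\beta$, to the MSs. This ownership is balanced, since $\alpha d\le M-Kd$ and $\beta d\le N-d$.

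By Lemma 2 and Appendix A, the required matrices exist for almost all inter-cell channels, and we may take their columns orthonormal. Matrices with orthonormal columns form a compact set. Taking limits, the required matrices exist for *all* inter-cell channels, including rank-deficient ones.

**Direct links.** Since $d\le R_1$, the product $U_m^HF_mQ_mV_n^I$ can be made equal to any $d\times Kd$ matrix. Hence $\det T_n$ is a nonzero polynomial in the $F_m$ and $Q_m$. The intra-cell step of Appendix A then gives (1) almost surely. ∎

## References

[1] L. Ruan, V. K. N. Lau and X. Rao, "Interference alignment for partially connected MIMO cellular networks," arXiv:1202.6091, 2012.

[2] C. M. Yetis, T. Gou, S. A. Jafar and A. H. Kayran, "On feasibility of interference alignment in MIMO interference networks," arXiv:0911.4507, 2009.

[3] M. Razaviyayn, G. Lyubeznik and Z.-Q. Luo, "On the degrees of freedom achievable through interference alignment in a MIMO interference channel," arXiv:1104.0992, 2011.

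[4] G. Bresler, D. Cartwright and D. Tse, "Settling the feasibility of interference alignment for the MIMO interference channel: the symmetric square case," arXiv:1104.0888, 2011.

[5] Ó. González, C. Beltrán and I. Santamaría, "A feasibility test for linear interference alignment in MIMO channels with constant coefficients," arXiv:1202.0186, 2012.

[6] L. Ruan, V. K. N. Lau and M. Z. Win, "The feasibility conditions for interference alignment in MIMO networks," arXiv:1211.3484, 2012.

[7] L. Ruan, V. K. N. Lau and M. Z. Win, "Generalized interference alignment—Part I: Theoretical framework," arXiv:1503.06358, 2015.

[8] T. Liu and C. Yang, "On the feasibility of linear interference alignment for MIMO interference broadcast channels with constant coefficients," arXiv:1207.1517, 2012.

[9] G. Sridharan, S. Liu and W. Yu, "Role of interference alignment in wireless cellular network optimization," arXiv:1609.07866, 2016.

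[10] J. K. Lenstra, D. B. Shmoys and É. Tardos, "Approximation algorithms for scheduling unrelated parallel machines," *Math. Program.*, vol. 46, pp. 259–271, 1990.

[11] A. Sard, "The measure of the critical values of differentiable maps," *Bull. Amer. Math. Soc.*, vol. 48, pp. 883–890, 1942.

[12] P. Hall, "On representatives of subsets," *J. London Math. Soc.*, vol. 10, pp. 26–30, 1935.
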